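# Sum rule and sharp bounds for symmetry factors of Feynman diagrams

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known general formula for the symmetry factor (S-factor) of a Feynman diagram contains a number $g$ of vertex permutations, about which it says nothing further. We factorize the whole S-factor, including $g$, into divisors of factorials, and prove a sum rule that ties these factors to the number of loops $L$. The result holds for all connected diagrams with external legs, whatever the fields and spins. It has three consequences. (i) In diagrams without tadpoles, the *square* of the S-factor divides the product of the combinatorial factors of the vertices. (ii) For these diagrams, and for three-connected diagrams, the integers that divide some $L$-loop S-factor are determined exactly, for every maximal valence. (iii) The largest S-factor of a primitive $\phi^4$ diagram is $2^{\lfloor (L-3)/2\rfloor}$ for all $L\ge3$ except $L=6$. The least common multiple of these S-factors is also found at every order.

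PACS numbers: 11.15.Bt, 02.10.Ox.

## 1. Introduction

Every diagram of a perturbation series is divided by its S-factor. General expressions for this factor were given in [1, 2]. Hue, Hung and Long [3] showed that the expression

$$S=g\,2^\beta\,2^d\prod_n (n!)^{\alpha_n}\tag{1}$$

does not depend on the spins of the fields. Here $\beta$ counts self-conjugate bubbles, $d$ counts vertices with two identical bubbles, and $\alpha_n$ counts sets of $n$ identical parallel lines. The remaining factor $g$ is the number of vertex permutations that preserve the diagram. They also showed that $S=1$ for connected diagrams with external legs when no vertex has two identical legs. Later work extends such formulas to polynomial potentials [4], evaluates them by computer [5], and studies their statistics in $\phi^4$ theory [6]. The factor $g$ still has to be found diagram by diagram, so these formulas do not tell us which values $S$ can take at a given order.

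Some information comes from graph theory. Bounds for connected graphs in terms of valences were obtained in [7, 8], and sharp bounds for connected cubic graphs in [9]. Without a restriction on valence, vacuum graphs with $L\ge3$ have at most $2^LL!$ symmetries [10], and their $p$-subgroups were studied in [11]. The statement closest to our work is McKay's conjecture [12] that a three-connected cubic graph on $V\ge16$ vertices has fewer than $V2^{V/4}$ automorphisms.

This paper develops (1) further. We show that the whole of $S$ splits into factors of the same kind as the factors $n!$ in (1). Each factor belongs to a subdiagram. The more vertices join that subdiagram to the rest, the more loops the factor requires. The resulting bounds are attained for every maximal valence. To our knowledge, the sum rule, these bounds for general valence, and the exact results for primitive $\phi^4$ diagrams have not appeared before.

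The paper is arranged as follows. Section 2 fixes the notation, and Section 3 derives the factorization and the sum rule. Sections 4, 5 and 6 treat diagrams without tadpoles, three-connected diagrams and primitive $\phi^4$ diagrams. Vacuum diagrams are discussed in Section 7, and the results are collected in Section 8. Diagrams attaining the bounds are given in Appendices A and B.

## 2. Feynman diagrams and symmetry factors

A vertex $v$ has $d_v$ *legs*, where $3\le d_v\le\Delta$, and each leg carries a field. A field and its conjugate count as different unless the field is self-conjugate. If the field $f$ occurs $m_f$ times at $v$, the corresponding term of the Lagrangian is normalized by

$$M_v=\prod_f m_f!\,.$$

An internal line is a pair of conjugate legs, and unpaired legs are external. A vertex is *outer* if it has an external leg and *inner* otherwise.

Until Section 7, a diagram $\Gamma$ is connected and has $V$ vertices, $L$ loops and $E\ge1$ external legs. Therefore

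$$\sum_v d_v=2V+2L-2+E.\tag{2}$$

A *symmetry* is a permutation of the legs that preserves the fields, the pairing and the grouping into vertices of each type, and fixes every external leg. The symmetries form a group $G$. By the usual counting of Wick contractions, $S=|G|$. The factor $g$ in (1) is the order of the group induced by $G$ on the vertices.

Let $U$ be a set of internal lines. A *contact* of $U$ is a vertex that has a leg in $U$ and a leg, possibly external, not in $U$. We say that $\Gamma$ is of *class $\kappa$* if every $U$ containing a loop has at least $\kappa$ contacts.

1. Every diagram is of class 1.
2. Class 2 consists of the diagrams without tadpoles. No subdiagram with loops, and in particular no bubble, hangs on a single vertex.
3. Class 3 consists of the three-connected diagrams. No subdiagram with loops hangs on one or two vertices.

For a subgroup $H\le G$ and a leg or vertex $x$, we write $H_x$ for the stabilizer of $x$. The number of orbits of $H_v$ on the legs of $v$ is denoted by $o_v(H)$.

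## 3. Symmetry factors in an arbitrary theory

Let $H\le G$ be nontrivial. Some normal subgroup of $H$, for instance the trivial one, has more orbits on the legs than $H$. Choose a maximal normal subgroup $K$ among those with this property. We call the pair $(H,K)$ a *step*.

The $H$-orbit of a leg or vertex $x$ breaks into $n(x)=|H:H_xK|$ orbits of $K$. The two legs of a line have the same stabilizer. Hence the legs with $n(e)>1$ form a nonempty set $U$ of internal lines, invariant under $H$. We attach three numbers to the step:

$$s=|H:K|,\qquad n=\min_{e\in U}n(e),\qquad k=\text{number of contacts of }U .$$

Take a leg $e$ in $U$. The group $H$ permutes the $n(e)$ orbits of $K$ in the orbit of $e$ transitively. The kernel of this action is normal, contains $K$, and has more orbits than $H$. By maximality it equals $K$. It follows that

$$n\mid s,\qquad s\mid n!\,.\tag{3}$$

Now let $e$ be any leg at a vertex $w$, and suppose that its $H_w$-orbit breaks into $r$ orbits of $K_w$. Since $r=|H_w:H_eK_w|=|H_wK:H_eK|$, we have

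$$n(e)=n(w)\,r.\tag{4}$$

Suppose that $w$ is a contact. It has a leg outside $U$, so (4) gives $n(w)=1$, that is, $H_wK=H$. For a leg $e\in U$ at $w$, we then get $r=n(e)\ge n$. Hence

$$n\le d_w-1,\qquad o_w(H)\ge2,\qquad o_w(K)\ge o_w(H)+n-1.\tag{5}$$

In particular, every vertex of $U$ has at least two legs in $U$, so $U$ contains a loop. Thus $k\ge\kappa$ in class $\kappa$.

Repeating the construction gives a chain of steps leading from $G$ to the trivial group, with numbers $s_i,n_i,k_i$. To control this chain, define

$$\Phi(H)=\sum_v\max\{o_v(H),2\}.$$

The numbers $o_v$ never decrease along the chain. By (5), step $i$ raises $\Phi$ by at least $k_i(n_i-1)$, so

$$\sum_i k_i(n_i-1)\le\Phi(1)-\Phi(G).\tag{6}$$

The final value $\Phi(1)$ is given by (2).

We bound the initial value by the following *tree count*. Regard the $G$-orbits of vertices as nodes, adjacent when a line joins them. Choose a spanning tree of this connected graph and attach the $E$ external legs to it. The degrees $\delta$ of the nodes satisfy $\sum(\delta-2)=E-2$. Also $\delta\le o_v(G)$ for every vertex $v$ of the node, because legs leading to different orbits are inequivalent and external legs are fixed. Therefore $\Phi(G)\ge2V+E-2$.

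Substituting into (6), we obtain *for every diagram*

$$\boxed{\;S=\prod_i s_i,\qquad n_i\mid s_i\mid n_i!\,,\qquad 2\le n_i\le\Delta-1,\qquad \sum_i k_i\,(n_i-1)\le 2L.\;}\tag{7}$$

For example, a self-conjugate bubble on an outer vertex has $(s,n,k)=(2,2,1)$. A set of $n$ identical lines between two outer vertices has $(n!,n,2)$. These factors are explicit in (1). A set of $n$ identical vertices joined in the same way to three outer vertices has $(n!,n,3)$. In (1) this factor is hidden in $g$.

There is also a multiplicative rule, which keeps track of the fields. Let $H^w$ be the permutation group induced by $H_w$ on the legs of $w$, and let $w$ be a contact with a leg $e\in U$. Since $H_wK=H$, each $K$-orbit in the $H$-orbit of $e$ contains a leg at $w$. An element of $H$ that fixes all legs of $w$ preserves each of these orbits, and so lies in $K$. Together with $|H_w:K_w|=s$, this gives $|H^w|=s\,|K^w|$.

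Consequently, the product of the $s_i$ over the steps having $w$ as a contact divides $|H^w|$, where $(H,K)$ is the first of these steps. This group $H^w$ preserves fields, and it is intransitive by (5). Its order therefore divides

$$N_w=\begin{cases}M_w, & \text{if at least two different fields meet at } w,\\ j!\,(d_w-j)!\ \text{ for some }0<j<d_w, &\text{if all legs of } w \text{ carry the same field.}\end{cases}$$

Multiplying over the vertices, we find

$$\prod_i s_i^{\,k_i}\ \Big|\ \prod_v N_v\ \Big|\ \prod_v M_v.\tag{8}$$

When no vertex has identical legs, all $M_v$ equal 1 and we recover the result $S=1$ of [3]. The arguments of this section apply equally to any subgroup of $G$.

## 4. Symmetry factors in diagrams without tadpoles

Let us say that a positive integer has *cost at most $c$* if it divides a product $\prod_i n_i!$ with $2\le n_i\le\Delta-1$ and $\sum_i(n_i-1)\le c$. Such bounds pass to divisors and add under multiplication.

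In class 2 all $k_i\ge2$. From (7) and (8) we conclude that

$$S\text{ has cost at most }L,\qquad S^2\ \Big|\ \prod_vN_v.\tag{9}$$

Put $w_v=(d_v-1)!$ for a vertex with a single field, and $w_v=M_v$ otherwise. Then

$$S\le\prod_v\sqrt{w_v}\,.\tag{10}$$

In scalar QED with $V_4$ seagull vertices, $S$ therefore divides $2^{\lfloor V_4/2\rfloor}$. In QCD with $V_3$ three-gluon and $V_4$ four-gluon vertices, $S\le2^{V_3/2}6^{V_4/2}$. Appendix A shows that the cost $L$ is optimal. It also shows that, in every hermitian theory, the weight $w_v$ of each vertex and its conjugate is optimal.

## 5. Symmetry factors in three-connected diagrams

In class 3, the sum rule immediately gives cost at most $2L/3$. We now lower this to the optimal value $L/2$, by induction on $L$.

Erasing the fields can only enlarge $G$, so we may assume that there is one real field. There are no bubbles or parallel lines, so a symmetry is determined by its action on vertices.

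For a nonempty set $I$ of inner vertices, let $\partial I$ be the set of its neighbours outside $I$. Then

$$|\partial I|\ge3.\tag{11}$$

Indeed, the contacts of the set of lines meeting $I$ lie in $\partial I$. Either these lines contain a loop, or they form a forest with at least three leaves, and both cases give (11).

We call $I$ a *fragment* if $|\partial I|=3$. Every connected component of a fragment is a fragment with the same three neighbours. Let $G_I$ be the group of symmetries fixing all vertices outside $I$. The fragment is *active* if $G_I\ne1$.

### Steps with three contacts

Consider a step with $k=3$. Let $T$ be its set of contacts, $J$ the set of the other vertices of $U$, and $H_0$ the subgroup of $H$ fixing $T$ pointwise. The vertices of $J$ are inner, and $\partial J\subseteq T$.

If an element of $H_0$ moves a vertex of $J$, its restriction to $J$, extended by the identity, is a symmetry. Then $J$ is an active fragment.

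Otherwise $H_0$ fixes all legs in $U$, so $H_0\le K$. For each $w\in T$ we have $H_wK=H$, and hence $H_w\neq H_0$. This forces $H/H_0$ to be the full permutation group of $T$, with $s=|H_w:K_w|=2$. The pair $(K,H_0)$ is then a step with $s=n=3$, and we take it as the next step.

The two steps together contribute only $2\cdot3=3!$. We call the first one *idle* and omit it when computing the cost. Thus $|G|$ divides $\prod n_i!$, taken over the steps that are not idle.

If $\Gamma$ has no active fragment, all these steps have $k\ge4$, and (7) gives cost at most $L/2$. From now on, let $I$ be an active fragment of the smallest size.

### The images of $I$ do not interfere

Every vertex of $\partial I$ has at least two neighbours in $I$. A unique neighbour $x$ would be fixed by $G_I$, and $I\setminus\{x\}$ would be a smaller active fragment.

We now use an argument familiar from the theory of atoms of graphs [13]. For two fragments $I,J$, put

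$$\lambda=|\partial I\cap J|,\qquad\mu=|\partial J\cap I|,\qquad\nu=|\partial I\cap\partial J|.$$

Since $|\partial(I\cup J)|=6-\lambda-\mu-\nu$, inequality (11) gives

$$|\partial(I\cap J)|\le\lambda+\mu+\nu\le3.\tag{12}$$

Let $J$ be an image of $I$ under $G$. We claim that $\lambda=\mu=0$. If not, we may assume that $\lambda\ge1$ and $\mu\le\lambda$, so that $\mu\le1$. Choose $p\in\partial I\cap J$.

Suppose $\mu=0$. Every component of $I$ is adjacent to $p$ and avoids $\partial J$, so it lies in $J$. Then $I\cup\{p\}\subseteq J$, which contradicts $|I|=|J|$.

Suppose $\mu=1$, with $\partial J\cap I=\{y\}$. Put $I_1=I\cap J$ and $I_2=I\setminus(J\cup\{y\})$. No line joins $I_1$ to $I_2$. The neighbours of $p$ in $I$ lie in $I_1\cup\{y\}$, so $I_1$ is nonempty. By (11) and (12), $\lambda+\nu=2$. Thus exactly one vertex $r\in\partial I$ lies outside $J\cup\partial J$. Its neighbours in $I$ lie in $I_2\cup\{y\}$, so $I_2$ is nonempty. Since $\partial I_2\subseteq\{y\}\cup(\partial I\setminus J)$, we get $\lambda=1$. Therefore

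$$\partial I=\{p,q,r\},\qquad\partial I_1=\{y,p,q\},\qquad\partial I_2=\{y,q,r\}.$$

Consider the graph formed by the lines meeting $I$, with $q$ deleted. It is connected, and $y$ separates $p$ from $r$ in it. The vertices that separate $p$ from $r$ lie at different distances from $p$, so $G_I$ fixes $y$. It then preserves $I_1$, which is the union of the components of $I\setminus\{y\}$ adjacent to $p$, and hence also $I_2$. One of $I_1,I_2$ is therefore a smaller active fragment. This contradiction proves the claim.

### The cost of a block

We divide the union of all images of $I$ into *blocks*. If $I$ is connected, the blocks are the images themselves. Otherwise we take all components of all images, and group together those having the same three neighbours. By the claim, the blocks are disjoint, mutually nonadjacent fragments, and $G$ permutes them.

Let $L_B$ be the number of loops formed by the lines meeting a block $B$. Each vertex of $\partial B$ has at least two neighbours in $B$, so $L_B\ge1$. All three vertices of $\partial B$ are then contacts of these lines, so each has a further leg. We show that $|G_B|$ has cost at most $L_B/2$.

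Suppose that $B$ has $c\ge2$ components. They are smaller than $I$ and hence not active. So $G_B$ permutes them faithfully, and $|G_B|$ divides $c!$. Here $c\le\Delta-1$ and $L_B\ge2(c-1)$, as required.

Suppose that $B$ is connected. Take the lines meeting $B$ and attach one external leg to each vertex of $\partial B$. This is a diagram of class 3 with group $G_B$, and its only active fragment is $B$. We work in this diagram, and call its number of vertices $V_B$.

Apply the tree count to the orbits in $B$, attaching one line to each vertex of $\partial B$. It yields an orbit $Y\subseteq B$ on which $o_v(G_B)\ge3$. Define

$$\Psi(H)=\Phi(H)+(\text{number of }H\text{-orbits in }Y).$$

Then $\Psi(G_B)\ge2V_B+|Y|+1$, while (2) gives $\Psi(1)=2V_B+2L_B+1+|Y|$. The total increase of $\Psi$ is at most $2L_B$.

A step with $k\ge4$ raises $\Psi$ by at least $4(n-1)$. A step with $k=3$ that is not idle has $J=B$, and it gains $3(n-1)$ at its contacts. In addition, take a leg $e$ at a vertex $y\in Y$ and apply (4). The number of orbits in $Y$ grows by at least $n(y)-1$. The number $o_v$ grows by at least $r-1$ at each of at least $n(y)$ vertices of $Y$. These gains add up to at least

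$$n(y)-1+n(y)(r-1)=n(e)-1\ge n-1.$$

Thus every step that is not idle raises $\Psi$ by at least $4(n-1)$, and the cost is at most $L_B/2$.

### Removing the blocks

Replace each block $B$ by one cubic vertex joined to $\partial B$. The new graph $\Gamma'$ has $L'=L-\sum_BL_B<L$ loops, and its valences lie between 2 and $\Delta$. The group $G$ acts on $\Gamma'$, with kernel contained in $\prod_BG_B$.

Every set $U'$ of lines of $\Gamma'$ containing a loop still has at least three contacts. To see this, look at each new vertex. If exactly one of its lines is in $U'$, remove that line. If exactly two are, add the third. Neither change destroys the loop or increases the number of contacts. Now put the blocks back. We obtain a set of lines of $\Gamma$ that contains a loop and has the same contacts, so there are at least three of them.

Suppressing the two-valent vertices of $\Gamma'$ therefore gives a diagram of class 3, with the same loop number and symmetry group as $\Gamma'$. By induction, the order of the image of $G$ has cost at most $L'/2$. The order of the kernel has cost at most $\sum_BL_B/2$. We conclude that *in class 3*

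$$S\text{ has cost at most }L/2.\tag{13}$$

## 6. Symmetry factors in primitive $\phi^4$ diagrams

A one-particle irreducible four-point diagram $\Gamma$ of $\phi^4$ theory is *primitive* if it has no subdivergence. We take $L\ge3$. Then (1) reduces to $S=g$.

Joining the external legs to a new vertex $\infty$ gives the *completion* $\hat\Gamma$, a four-regular graph on $L+2$ vertices. A *star* is a vertex together with its four neighbours, and $S$ is the order of the pointwise stabilizer of the star of $\infty$. We use three facts due to Schnetz ([14], Lemma 2.5, Proposition 2.6, and Theorem 2.10 with its proof).

1. $\Gamma$ is primitive exactly when every division of the vertices of $\hat\Gamma$ into two sets, each with at least two vertices, cuts at least six lines. We then also call $\hat\Gamma$ primitive.
2. Such a graph is simple and three-connected. In particular, $\Gamma$ is of class 3.
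3. If three vertices separate $\hat\Gamma$ into two sides, each of them has two neighbours on each side. Replacing either side by a triangle on these three vertices gives a primitive graph.

### The basic inequality

Let $\hat\Gamma$ be primitive and different from the complete bipartite graph $K_{4,4}$. In this subsection, $G$ is any group of automorphisms that fixes a star or a triangle pointwise. If $G$ moves $m$ vertices, we shall prove that

$$|G|\ \text{divides}\ 2^a6^b\quad\text{for some integers }a,b\ge0\text{ with }\ 2a+6b\le m.\tag{14}$$

We use induction on the number of vertices, and then on $|G|$. There are three reductions.

*Orbits of size two.* The pointwise stabilizer of such an orbit has index 2 and moves at most $m-2$ vertices, so induction applies. We assume that there is no such orbit. If $G$ fixes a triangle, it then fixes the star of each corner. So in all cases $G$ fixes a star, and we call its centre $\infty$.

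*Orbits of size three.* The pointwise stabilizer of such an orbit $O$ is normal, with index dividing 6. If it fixes another vertex moved by $G$, it fixes the whole orbit of that vertex. It then moves at most $m-6$ vertices, and induction applies. We assume that this never happens.

*Fragments.* Let $I$ be a smallest fragment of $\Gamma=\hat\Gamma-\infty$, and let $J\ne I$ be an image of it. By (12) and minimality, $I\cap J$ is empty. If $I$ and $J$ were adjacent, fact 3 would give $\lambda,\mu\ge2$, contrary to (12). We may therefore replace all images of $I$ by triangles, obtaining a smaller primitive graph on which $G$ acts.

The kernel of this action embeds in the product of its restrictions to the images of $I$. Each restriction acts on the smaller primitive graph obtained by replacing the other side with a triangle, and fixes that triangle. All these graphs contain triangles, so none is $K_{4,4}$. Their sets of moved vertices are disjoint subsets of the set moved by $G$. Adding their inequalities gives (14). We now assume that there is no fragment.

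Let $F$ be the set of fixed vertices that have a moved neighbour. The moved neighbours of a vertex of $F$ form a single orbit, of size three or four. Hence

$$\Phi(1)-\Phi(G)=2m+2|F|-W,\qquad W=\sum_{v\text{ moved}}\max\{o_v(G)-2,0\}.$$

Since there is no fragment, every step that is not idle has $k\ge4$. Let $a$ and $b$ count these steps with $n=2$ and $n=3$, respectively. Then $|G|$ divides $2^a6^b$, and (6) gives

$$4a+2\sum_{i:\,n_i=3}k_i\le2m+2|F|-W.\tag{15}$$

In a step with $n=3$, each contact has only one leg outside $U$. So at most $k$ lines of $\hat\Gamma$ leave the vertex set of $U$. By fact 1, $k\ge6$ unless $U$ reaches every vertex of $\Gamma$, in which case all four outer vertices are contacts.

Next divide the moved vertices into *parts*, each part being the union of all images of one connected component of the moved set. Every vertex of $F$ touches exactly one part. Suppose a part touches $f$ vertices of $F$. The tree count shows that it contributes at least $3(f-2)$ to $W$, because each of its orbits has at least three vertices. At most $f$ lines leave the part together with these $f$ vertices. So $f\ge6$ unless this set is all of $\Gamma$.

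Suppose that some outer vertex is not in $F$. Then neither exception occurs. Every part has $3(f-2)\ge2f$, so $W\ge2|F|$. Now (15) gives $4a+12b\le2m$, which is (14).

It remains to treat the case in which all four outer vertices are in $F$. Let $O$ be the orbit of size three adjacent to one of them, and let $K$ be its pointwise stabilizer. We begin the chain with $(G,K)$ if this is a step. Otherwise we reach $K$ by a step of index 2, which we declare idle, followed by a step of index 3.

Let $k_*$ be the number of contacts of the step ending at $K$. These contacts form a $G$-invariant set. By the second reduction, every contact fixed by $G$ is adjacent to all of $O$.

There cannot be three such contacts. If there were, the fourth neighbour of a vertex of $O$ would be fixed by $K$. It could not lie in $O$, since the subgraph on $O$ is regular of degree 0 or 2. So it would be fixed by $G$. Then $O$ and its four common neighbours would have at most four outgoing lines, and $\hat\Gamma$ would be $K_{4,4}$.

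Thus one or two contacts are fixed by $G$. In particular, not all outer vertices are contacts, and $k_*\ge6$. All later steps with $n=3$ also have $k\ge6$, because $K$ fixes every leg of the chosen outer vertex.

If every part has $f\ge6$, we finish as before. Otherwise there is a single part, with $f=4$ or $5$, and (15) gives

$$4a+12b+2(k_*-6)\le2m+2f-W\le2m+6-f.$$

The left side is even, so (14) can fail only if $f=4$, $W=6$ and $k_*=6$. The four or five moved contacts then form a single orbit. As 5 does not divide $|G|$, this orbit has size four.

On the other hand, $W=6$ means equality in the tree count. So every moved vertex has $o_v\ge2$, some have $o_v\ge3$, and the latter lie in orbits of size three. The legs at these latter vertices have orbits of size 3 or 6. At a vertex with $o_v=2$ the legs are divided as $2+2$ or $1+3$, so the sizes of their orbits contain the same power of 2. Following paths within the part, we see that no leg at a moved vertex has an orbit of size divisible by 4. The size of the orbit of a vertex divides that of each of its legs, so there is no orbit of size four. This contradiction proves (14).

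### The largest S-factor

The symmetry group of $\Gamma$ moves at most $L-3$ vertices. By (14), $S\le2^{a+3b}\le2^{\lfloor(L-3)/2\rfloor}$. The excluded graph $K_{4,4}$ has $L=6$ and $S=6$. With the examples of Appendix B, we obtain *for all $L\ge3$*

$$\max S=\begin{cases}2^{\lfloor (L-3)/2\rfloor}, & L\neq6,\\ 6, & L=6.\end{cases}\tag{16}$$

### The common denominator

By (14), and directly for $K_{4,4}$, the exponent of 2 in $S$ is at most $\lfloor(L-3)/2\rfloor$. It remains to find the largest exponent of 3.

We first make an observation about any nontrivial 3-group of symmetries. A fixed vertex has one or four fixed neighbours in $\hat\Gamma$. So at most $|F|$ lines leave the set formed by $F$ and the moved vertices. Hence $|F|\ge6$ unless this set is all of $\Gamma$.

Let $\hat\Gamma\ne K_{4,4}$, let $Q$ be a group of symmetries of order $3^b>1$, and suppose that $L<6b+5$. By (14), $m\ge6b$, and $m$ is a multiple of 3. Since at least five vertices of $\hat\Gamma$ are fixed, $m=6b$ and at most six are fixed. By the observation, every fixed vertex except $\infty$ lies in $F$. A fifth vertex of $F$ would have no fixed neighbour. So $F$ consists of the outer vertices, and $L=6b+3$.

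We show that $b=1$. Suppose $b\ge2$. A chain for $Q$ has $b$ steps, all of index 3. Every vertex has $o_v(Q)=2$ or $4$. Those with $o_v(Q)=2$ are contacts exactly once, and the others never. Hence $\sum k_i=4+6b-u$, where $u$ counts the moved vertices with $o_v(Q)=4$.

The number $u$ is positive by the tree count, and it is a multiple of 3. It is also even, because counting the legs in $U$ shows that each $k_i$ is even. Thus $\sum k_i\le6b-2$.

Begin the chain with the stabilizer $K$ of the neighbours of one outer vertex. All later steps have $k\ge6$, so the first has $k\le4$. Its contacts are therefore the outer vertices, and $K$ fixes all their neighbours.

By (14), $K$ moves at least $6b-6$ vertices, so it fixes at most six of those moved by $Q$. By the observation applied to $K$, it fixes exactly six, and each of them has just one neighbour fixed by $K$. But these six vertices receive twelve lines from the outer vertices, a contradiction.

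We have shown that $b\le(L-5)/6$, except possibly for $b=1$ at $L=6$ or $L=9$. Appendix B shows that these bounds and both exceptions are attained. Thus *for all $L\ge5$*

$$\operatorname{lcm}S=\epsilon_L\;2^{\lfloor (L-3)/2\rfloor}\,3^{\lfloor (L-5)/6\rfloor},\qquad\epsilon_L=\begin{cases}3,&L=6,9,\\1,&\text{otherwise.}\end{cases}\tag{17}$$

## 7. The vacuum diagrams

For a connected vacuum diagram, the stabilizer of a leg is the symmetry group of the diagram obtained by cutting its line into two external legs. So $S$ is the size of the orbit of this leg, multiplied by the S-factors of the one or two resulting pieces. Formula (7) applies to these pieces. Disconnected diagrams reduce to connected ones by the factorization given in [3].

For a simple three-connected vacuum diagram, it is better to remove a vertex $v$. This leaves a diagram of class 3 with $L-d_v+1$ loops, whose symmetry group has index at most $V d_v!$. For cubic graphs, (13) then gives $S\le6V\,2^{(V-2)/4}$. This agrees with the exponent in McKay's conjecture [12], but does not give its constant. We do not determine the optimal prefactors for vacuum diagrams.

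## 8. Conclusion

For a connected diagram with external legs in any theory, we have derived

$$S=\prod_i s_i,\qquad\sum_i k_i(n_i-1)\le2L,\qquad\prod_i s_i^{\,k_i}\ \Big|\ \prod_v M_v .$$

The parameters have the following meaning.

- $s_i$ is the order of a transitive permutation group on $n_i$ objects, where $2\le n_i\le\Delta-1$.
- $k_i$ is the number of contacts of the subdiagram to which the factor $s_i$ belongs.
- $M_v$ is the combinatorial factor of the vertex $v$ in the Lagrangian.

The factorization need not be unique, and it is not meant as a faster way to evaluate a single diagram. It constrains all diagrams of a given order at once, including the factor $g$ of (1).

For $\kappa=2$ and $\kappa=3$, equations (9) and (13) and Appendix A give a complete description of the divisors. *An integer divides the S-factor of some $L$-loop diagram of class $\kappa$ with valences at most $\Delta$ if and only if it divides a product*

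$$\prod_{n=2}^{\Delta-1}(n!)^{a_n}\qquad\text{with}\qquad\sum_n(n-1)\,a_n\le\frac{L}{\kappa-1}.\tag{18}$$

The condition is necessary in every theory. It is sufficient in the theory of one real field with all valences from 3 to $\Delta$, when the number of external legs is unrestricted.

The quantity $(n!)^{1/(n-1)}$ increases with $n$, and the exponent of a prime $p$ in $n!$ is at most $(n-1)/(p-1)$, with equality for $n=p$. So, over all these diagrams,

$$S\le\big[(\Delta-1)!\big]^{\frac{L}{(\kappa-1)(\Delta-2)}},\qquad\operatorname{lcm}S=\prod_{p<\Delta}p^{\left\lfloor\frac{L}{(\kappa-1)(p-1)}\right\rfloor}.\tag{19}$$

For each $\Delta$ and $\kappa$, the bound is attained at infinitely many $L$ by diagrams with $\kappa$ external legs. Table 1 lists the cases that occur in renormalizable four-dimensional theories.

**Table 1.** Sharp upper bounds for $S$ at $L$ loops.

| Diagrams | Cubic vertices | Vertices up to quartic |
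|---|---|---|
| Without tadpoles | $2^L$ | $6^{L/2}$ |
| Three-connected | $2^{L/2}$ | $6^{L/4}$ |
| Primitive $\phi^4$, $L\ge3$, $L\ne6$ | | $2^{\lfloor(L-3)/2\rfloor}$ |

## Appendix A. Examples of extremal diagrams in classes 2 and 3

**Class 2, given loop number.** Take pairs of vertices joined by $n_1,n_2,\dots$ parallel lines. Connect the pairs in a row by single lines, with an external leg at each end. Then $S=\prod n_i!$ and $L=\sum(n_i-1)$. Further pairs with $n_i=2$ supply any additional loops. Taking all $n_i=\Delta-1$ gives equality in (19).

**Class 2, given vertex.** Divide the legs of a vertex into nonempty sets $A$ and $B$, with combinatorial factors $M_A$ and $M_B$. Every value of $N_v$, including $w_v$, equals $M_AM_B$ for some such division. Place an even number $V$ of copies of the vertex and its conjugate alternately in a row. Join consecutive vertices alternately through the legs $B$ and the legs $A$, leaving the legs $A$ external at both ends. This diagram is of class 2, and

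$$S^2=(M_AM_B)^V/M_A^2 .$$

So (10) is attained up to a factor independent of $V$.

**Class 3.** A simple diagram satisfying (11) is of class 3. Indeed, if a set of lines contained a loop and had at most two contacts, its other vertices would violate (11). In turn, (11) holds if each inner vertex has three paths to outer vertices that are disjoint apart from their starting point.

Start from a tree diagram with cubic vertices. Replace each vertex either by a triangle or by $K_{3,n_i}$, attaching its three old legs to the three corners. The required paths leave each inserted graph through its three corners. A triangle adds one loop. A copy of $K_{3,n_i}$ adds $2(n_i-1)$ loops and a factor $n_i!$. This realizes every product in (18).

For equality in (19) with three external legs, take three complete $(\Delta-1)$-ary trees of equal depth, each with $t$ leaves. Identify corresponding leaves, and put an external leg on each root. From any inner vertex, three disjoint paths lead to the three roots. We have $L=2(t-1)$, and the automorphisms of the tree give $[(\Delta-1)!]^{(t-1)/(\Delta-2)}$ symmetries.

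## Appendix B. Examples of extremal primitive diagrams

To *pinch* two disjoint lines, subdivide both and identify the two new vertices. Pinching preserves primitivity. A cut does not grow when the new vertex is removed and the old lines are restored. If this leaves only one vertex on a side, that side originally had two vertices, and hence at least six outgoing lines.

Suppose a group fixes at least three lines pointwise, and two of them are disjoint. After pinching these two, it fixes the star of the new vertex, which we take as $\infty$. The third fixed line is disjoint from some line of this star. So the operation can be repeated any number of times.

**Powers of 2.** Arrange $a+2\ge3$ pairs of vertices in a ring, and join neighbouring pairs completely. This is the well-known wreath graph. To check primitivity, note that a cut which splits a pair cuts two lines on each side of that pair.

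- If at least two pairs are split, at least six lines are cut.
- If exactly one pair is split, the cut isolates one vertex or has at least eight lines.
- If no pair is split, at least eight lines are cut.

Swaps within $a$ consecutive pairs form a group of order $2^a$, which fixes the four lines between the other two pairs. Pinching gives $2^a\mid S$ at every $L\ge2a+3$. For $L=3$ and $4$, the graph $K_5$ and the octahedron give $S=1$.

**Powers of 3.** Arrange $b+1\ge2$ copies of $K_{3,3}$ in a ring, and join facing triples by matchings. Splitting a copy cuts at least three of its lines. So a cut has at least six lines if it splits two copies, or none, or if it splits one copy and separates two others. In the remaining case one side is a proper subset $Y$ of a single copy. The cut then has at least $4+|Y|$ lines for $2\le|Y|\le4$, and eight lines for $|Y|=5$. Thus the graph is primitive.

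Permuting the lines of $b$ of the matchings gives a group of order $6^b$, which fixes the remaining matching. Pinching gives $6^b\mid S$ at every $L\ge6b+5$.

**The exceptions.** Consider $K_{4,4}$, and $K_{5,5}$ with a perfect matching removed. In either graph, a set of $x$ vertices with $2\le x\le5$ has at least $4x-2\lfloor x^2/4\rfloor\ge6$ outgoing lines. So both are primitive. The first gives $S=6$ at $L=6$. In the second, permuting three of the five unjoined pairs fixes two disjoint lines. Pinching them gives $6\mid S$ at $L=9$.

## References

[1] C. D. Palmer and M. E. Carrington, Can. J. Phys. **80** (2002) 847.

[2] P. V. Dong, L. T. Hue, H. T. Hung, H. N. Long and N. H. Thao, Theor. Math. Phys. **165** (2010) 1500.

[3] L. T. Hue, H. T. Hung and H. N. Long, *General formula for symmetry factors of Feynman diagrams*, Rep. Math. Phys. **69** (2012) 331.

[4] C. Saemann and E. Sfinarolakis, *Symmetry factors of Feynman diagrams and the homological perturbation lemma*, arXiv:2009.12616.

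[5] M. Czakon, M. Niggetiedt and J. Usovitsch, *Automatic amplitude generation with DiaGen*, arXiv:2611.41668.

[6] P.-H. Balduf, *Statistics of Feynman amplitudes in $\phi^4$-theory*, JHEP **11** (2023) 160.

[7] N. C. Wormald, *On the number of automorphisms of a regular graph*, Proc. Amer. Math. Soc. **76** (1979) 345.

[8] I. Krasikov, A. Lev and B. D. Thatte, *Upper bounds on the automorphism group of a graph*, Discrete Math. **256** (2002) 489.

[9] M. A. van Opstall and R. Veliche, *Cubic graphs with most automorphisms*, arXiv:math/0608645; *Maximally symmetric stable curves II*, arXiv:math/0608799.

[10] S. Wang and B. Zimmermann, Math. Z. **216** (1994) 83; Y. Nakamura and J. Song, arXiv:2110.05946.

[11] J. Smillie and K. Vogtmann, J. Pure Appl. Algebra **49** (1987) 187.

[12] B. D. McKay, in K. Markström (ed.), *Problem collection from the IML programme: Graphs, Hypergraphs, and Computing*, arXiv:1511.00270.

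[13] M. E. Watkins, *Connectivity of transitive graphs*, J. Combin. Theory **8** (1970) 23.

[14] O. Schnetz, *Quantum periods: a census of $\phi^4$-transcendentals*, arXiv:0801.2856.
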